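# Universal secure multiplex network coding: optimal packet length and the exact secrecy threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matsumoto and Hayashi proved that a random linear precoder protects dependent, non-uniform messages sent in $n$ packets over any linear network. Their bound needs packets of length $\Theta(n^2)$. We obtain the same guarantee with packets of length $O(\log n)$, using an efficient nonlinear precoder, and we determine the optimal length including its leading constant. For memoryless messages we raise the number of tolerated wiretaps to its optimal value, with one bijection that serves every message distribution. We also prove that linear precoders can attain neither optimum.

## 1. Model and previous results

We use the network model of [MH]. Information is measured in nats. A source node holds
$$S=(S_1,\dots,S_{T+1})\in\mathbb F_q^N,\qquad S_i\in\mathbb F_q^{k_i},\qquad N=mn,\quad n\ge2,$$
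with an arbitrary joint law. The possibly empty dummy message $S_{T+1}$ contains all of the node's private randomness.

A *precoder* is a public bijection $\Phi:\mathbb F_q^N\to\mathbb F_q^{n\times m}$. The rows of $\Phi(S)$ are $n$ packets of length $m$. Every receiver obtains all of them and so decodes without error. An eavesdropper, Eve, who taps $\mu$ links sees $B\Phi(S)$ for some $B\in\mathbb F_q^{\mu\times n}$. For nonempty $\mathcal I\subseteq\{1,\dots,T\}$ and $1\le\mu\le n$, put $S_{\mathcal I}=(S_i)_{i\in\mathcal I}$ and define the universal leakage
$$\mathsf L(\mathcal I,\mu)=\max_{B}\,I(S_{\mathcal I};B\Phi(S)).$$
We may assume that $B$ has rank $\mu$. Only its row space matters, and there are at most $nq^{(n+1)^2/4}$ nonzero row spaces [MH]. For $0<\rho\le1$, write
$$H_{1+\rho}(S|U)=-\rho^{-1}\ln\mathbb E\,P(S|U)^\rho .$$

**The theorem to be improved** is [MH, Theorem 7 and Proposition 11]. Let
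$$C=2(2^T-1)\,n\,q^{(n+1)^2/4}/\epsilon_p .$$
For every law of $S$, with probability at least $1-\epsilon_p$, a uniformly random linear precoder satisfies
$$\mathsf L(\mathcal I,\mu)\le \frac C\rho\Big(q^{m\mu}e^{-H_{1+\rho}(S|S_{\mathcal I})}\Big)^\rho\quad\text{for all }\mathcal I,\mu. \tag{1}$$

Fix a margin $\gamma>0$, called $\epsilon_\mu$ in [MH]. Call a random precoder *good* if the following holds for every law of $S$. With probability at least $1-\epsilon_p$, we have $\mathsf L(\mathcal I,\mu)\le\epsilon_I$ for all pairs $(\mathcal I,\mu)$ such that
$$H_{1+\rho}(S|S_{\mathcal I})\ge m(\mu+\gamma)\ln q. \tag{2}$$
The hypothesis that [MH] states with its parameter $\delta_\rho$ implies (2). By (1), the random linear precoder is good when
$$m\ge\frac1{\rho\gamma}\log_q\frac{C}{\rho\epsilon_I}, \tag{3}$$
and the right side exceeds $n^2/(4\rho\gamma)$.

To my knowledge, (1) and (3) are the best previous bounds for arbitrary dependent messages. Other results need more assumptions.

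- With uniform encoder randomness, Silva and Kschischang [SK] achieve perfect universal secrecy at the optimal rate when $m\ge n$, and show that this length is necessary.
- Kurihara, Matsumoto and Uyematsu [KMU] give a deterministic multiplex code for $m\ge2n$. It does not ensure small leakage for dependent or non-uniform messages.
- Cheraghchi, Didier and Shokrollahi [CDS] avoid long packets by using invertible affine extractors. Their messages and encoder randomness are uniform.
- Tarnopolsky and Cohen [TC] compress non-uniform memoryless messages before mixing them. They use the message law and a shared seed, and allow decoding errors.

The authors of [MH] leave open whether joint source and network coding improves the performance.

## 2. Results

The network stays linear, but we allow the precoder to be nonlinear.

### An efficient precoder

Write $\mathbb F_q^N=V_1\times V_2$, with $\dim V_1=\lceil N/2\rceil$ and $\dim V_2=\lfloor N/2\rfloor$. For an integer $t\ge1$, the *Feistel precoder* $\Pi$ applies five rounds:
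$$(x,y)\mapsto(x+f_j(y),\,y)\quad(j=1,3,5),\qquad (x,y)\mapsto(x,\,y+f_j(x))\quad(j=2,4).$$
The functions $f_j$ are independent, and each has $2t$-wise independent uniform values.

Concretely, identify $V_1$ with a field and $V_2$ with a subspace of it. Take random polynomials of degree less than $2t$, followed in even rounds by a projection onto $V_2$. Encoding and decoding each take $O(t)$ field operations.

A *test* consists of a pair of finite random variables $(S,U)$ with $S\in\mathbb F_q^N$, and a surjective linear map $G:\mathbb F_q^N\to\mathbb F_q^r$. For a fixed precoder $\Phi$, put
$$D(\Phi)=r\ln q-H(G\Phi(S)\mid U).$$
Then $I(U;G\Phi(S))\le D(\Phi)$.

**Theorem 1.** Let $\Gamma=500\nu t^2$, where $\nu=1$ for even $N$ and $\nu=q$ for odd $N$. For every test, with probability at least $1-e^{-t}$,
$$D(\Pi)\le\mathbb E\ln\big(1+\Gamma q^rP(S|U)\big). \tag{4}$$
In particular, for $t=\lceil\ln C\rceil$, with probability at least $1-\epsilon_p$,
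$$\mathsf L(\mathcal I,\mu)\le\frac1\rho\ln\Big(1+\big(\Gamma q^{m\mu}e^{-H_{1+\rho}(S|S_{\mathcal I})}\big)^\rho\Big)\quad\text{for all }\mathcal I,\mu,\rho. \tag{5}$$
Hence $\Pi$ is good when
$$m\ge\frac1\gamma\log_q\Gamma+\frac1{\rho\gamma}\log_q\frac1{\rho\epsilon_I}. \tag{6}$$

Thus the factor $C$ in (1) is replaced by $O(\nu\ln^2C)^\rho$, and $m=O(\log n)$ suffices for $T\le n$.

The numerical example of [MH] has $q=256$, $n=10$, $T=5$, $\rho=1/2$, $\epsilon_I=10^{-6}$ and $\epsilon_p=10^{-12}$, so $t=202$. The packet length falls from 18 to 2 for $\gamma=4.5$, and from 157 to 17 for $\gamma=0.5$.

With $t=\lceil\ln(2^Tq^{N^2}/\epsilon_p)\rceil$, a union bound gives (4) for all $U=S_{\mathcal I}$ and *all* linear maps $G$ at once. So $m=O(\log n)$ also protects against an Eve who selects different links for different symbol positions. No linear precoder resists all linear maps, since a rank-one map can read off a message symbol.

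### The optimal packet length

Let $m^*(n)$ be the least $m$ such that good random precoders exist for all $T\le n$ and all message lengths $k_i$. Define $m^*_{\rm lin}(n)$ in the same way for linear precoders.

**Theorem 2.** Fix $q,\rho,\gamma$, $0<\epsilon_p\le1/2$ and $0<\epsilon_I<\ln2$. Let $n\to\infty$.

(a) $\displaystyle m^*(n)=(1+o(1))\,\frac{\log_qn}{1+\gamma}$.

(b) $m^*_{\rm lin}(n)\ge(\lfloor n^2/4\rfloor-8)/\gamma$ for large $n$.

(c) Restrict to laws with $H_{1+\rho}(S)\ge3\ln n$. Then, for large $n$, every $m\ge\frac1{\rho\gamma}\log_q\frac2{\rho\epsilon_I}$ suffices. This length does not depend on $n$.

By (b), the bound (3) has the optimal order among linear precoders. For $\rho=1$ it also has the optimal leading constant.

### The exact threshold

A *memoryless source* is $S=(Y_1,\dots,Y_m)$, where the $Y_j$ are independent copies of $Y\sim P$ on $\mathbb F_q^n$. The $n$ coordinates are split into $T+1$ groups, and $S_i$ collects the $i$-th group of every letter. Put
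$$\Lambda_P(\mathcal I,\mu)=\frac\mu nH(Y)-H(Y|Y_{\mathcal I}).$$
Let $h$ denote the binary entropy function.

**Theorem 3.**

(a) For every law of $S$ and every precoder,
$$\mathsf L(\mathcal I,\mu)\ge\frac\mu nH(S)-H(S|S_{\mathcal I}).$$

(b) Fix $q$, $n$ and the groups. There is a single sequence of precoders $\Phi_m$ such that, for every $P$, $\mathcal I$ and $\mu$,
$$\mathsf L(\mathcal I,\mu)=m\max\{\Lambda_P(\mathcal I,\mu),0\}+o(m).$$
Moreover, $\mathsf L(\mathcal I,\mu)\to0$ whenever $\Lambda_P(\mathcal I,\mu)<0$.

(c) Let the law of $S$ be arbitrary and let $1\le\ell\le m$. Suppose that some set of at most $q^{n\ell}$ values has probability $1-\tau$. Then some precoder satisfies, for all $\mathcal I,\mu$,
$$\mathsf L(\mathcal I,\mu)\le\mathbb E\ln\big(1+500q\lceil\ln C\rceil^2q^{\mu\ell}P(S|S_{\mathcal I})\big)+2h(\tau)+2\tau N\ln q .$$

For memoryless sources, (1) gives vanishing leakage only when $\mu<H(Y|Y_{\mathcal I})/\ln q$. Theorem 3 shows that the exact threshold is
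$$\mu<n\,\frac{H(Y|Y_{\mathcal I})}{H(Y)} .$$
This is larger by the factor $n\ln q/H(Y)$, which exceeds 1 for every non-uniform $P$. It answers the question left in [MH].

By the Shannon–McMillan theorem, (a) and (c) give the same optimal leakage rate for any known stationary ergodic source, with entropy rates in place of entropies.

Linear precoders can be far from this threshold even when they are designed for the source.

**Theorem 4.** Let the $N$ symbols of $S$ be independent. Let each be drawn uniformly from $\mathbb F_q$ with probability $1/n$, and be $0$ otherwise. Split $S=(S_1,S_2)$, where $S_2$ has $km$ symbols and $k=\lfloor n/(5\log_q(eqn))\rfloor$. Then every linear precoder has
$$\mathsf L(\{1\},1)\ge0.1\,m\ln q,$$
whereas the precoders of Theorem 3(b) have $\mathsf L(\{1\},\mu)\to0$ for every $\mu<k$.

**Credit and scope.** Using limited independence to make an extractor fail with exponentially small probability goes back to Trevisan and Vadhan [TV]. Feistel networks with random round functions were analysed by Luby and Rackoff [LR]. We also use Maurey's martingale for random permutations [Ma] and the method of types [CT]. The upper bounds in Theorems 2 and 3 are existence results. I claim efficiency only for Theorem 1.

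## 3. Proof of Theorem 1

Write $\|\cdot\|_t$ for the $L^t$ norm over the random round functions.

**Lemma 5.** For every $w:\mathbb F_q^N\to[0,\infty)$ and every nontrivial additive character $\chi$,
$$\Big\|\,\big|\textstyle\sum_sw(s)\chi(\Pi s)\big|^2\Big\|_t\le K\sum_sw(s)^2,\qquad K=12\nu t^2 .$$

*Proof.* Put $\kappa=2t$. If the variables $\zeta_y$ are $2t$-wise independent, with mean zero and modulus one, then
$$\Big\|\,\big|\textstyle\sum_yc_y\zeta_y\big|^2\Big\|_t\le\kappa\sum_y|c_y|^2. \tag{7}$$
Indeed, the $2t$-th moment of the real part is the same as under full independence. By convexity it is at most the corresponding moment of $\sum\pm|c_y|$ with independent random signs. Khintchine's inequality bounds this by $(2t-1)!!\,(\sum|c_y|^2)^t\le(t\sum|c_y|^2)^t$. The imaginary part obeys the same bound, which gives (7).

Let $M_i=|V_i|$, so $M_1=\nu M_2$, and let $\sigma^2=\sum w^2$. Let $w_j$ be the push-forward of $w$ after $j$ rounds. For characters $a$ of $V_1$ and $b$ of $V_2$, put
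$$\widehat w_j(a,b)=\sum_{x,y}w_j(x,y)a(x)b(y),\qquad \alpha_j(a,b)=\big\||\widehat w_j(a,b)|^2\big\|_t .$$
Each round is a bijection, so Parseval's identity gives
$$\sum_{a,b}|\widehat w_j(a,b)|^2=M_1M_2\sigma^2=\nu M_2^2\sigma^2 .$$
In particular, $\alpha_j\le\nu M_2^2\sigma^2$. This proves the lemma if $\kappa\ge M_2$, so assume $\kappa<M_2$.

Let $j$ be even and condition on the first $j$ rounds. Then
$$\widehat w_{j+1}(a,b)=\sum_ya(f_{j+1}(y))\,b(y)\sum_xw_j(x,y)a(x).$$
For $a=1$ this equals $\widehat w_j(1,b)$. For $a\ne1$, inequality (7) and Parseval's identity in $y$ give
$$\big\||\widehat w_{j+1}(a,b)|^2\big\|_t\le\frac\kappa{M_2}\sum_{b'}|\widehat w_j(a,b')|^2 .$$
Apply the symmetric estimate to round $j+2$, and then Minkowski's inequality. For $b\ne1$ this gives
$$\big\||\widehat w_{j+2}(a,b)|^2\big\|_t\le\frac\kappa{M_1}\sum_{a'}\big\||\widehat w_{j+1}(a',b)|^2\big\|_t\le\kappa^2\sigma^2+\frac\kappa{M_1}|\widehat w_j(1,b)|^2 .$$
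Remove the conditioning and use $M_1\ge M_2$ to obtain
$$\alpha_{j+2}(a,b)\le\kappa^2\sigma^2+\frac{\kappa}{M_2}\alpha_j(1,b)\qquad(b\neq1).$$
Two applications give, for $b\ne1$,
$$\alpha_4(a,b)\le\kappa^2\sigma^2\big(1+\kappa/M_2+\nu\big)\le K\sigma^2 .$$
The same argument for rounds 2 to 5, with the halves exchanged, gives $\alpha_5(a,b)\le K\sigma^2$ for $a\ne1$. Finally, $\alpha_5(1,b)=\alpha_4(1,b)$. These cases cover every nontrivial character. ∎

*Proof of (4).* Let $f_u(z)=q^r\Pr(G\Pi S=z\mid U=u)$. With $u\sim P_U$ and $z$ uniform on $\mathbb F_q^r$,
$$D(\Pi)=\mathbb E_u\mathbb E_z[f\ln f-f+1].$$
Partial fractions give, for $f\ge0$,
$$f\ln f-f+1=\int_0^\infty\frac{(f-1)^2}{f+\lambda}\,\frac{\lambda\,d\lambda}{(1+\lambda)^2}. \tag{8}$$

Put $v(s,u)=2eKq^rP(s|u)$. For a given $\lambda$, call $(s,u)$ *light* if $v(s,u)\le\lambda+2$, and *heavy* otherwise. Split $f_u=f'+f''$ into the contributions of light and heavy values $s$. Their means $\tau',\tau''$ over $z$ sum to 1 and do not depend on $\Pi$. By Cauchy–Schwarz,
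$$\frac{(f-1)^2}{f+\lambda}\le\frac{(f'-\tau')^2}{f'+\lambda/2}+\frac{(f''-\tau'')^2}{f''+\lambda/2}\le\frac2\lambda(f'-\tau')^2+f''+\frac{2\tau''}\lambda .$$
Insert this into (8) and write $v=v(S,U)$. We get
$$D(\Pi)\le\Xi+\int_0^\infty\frac{(\lambda+2)\Pr(v>\lambda+2)}{(1+\lambda)^2}\,d\lambda,
\qquad
\Xi=\int_0^\infty\frac{2\,\mathbb E_u\mathbb E_z(f'-\tau')^2}{(1+\lambda)^2}\,d\lambda .$$

By Parseval's identity on $\mathbb F_q^r$,
$$\mathbb E_z(f'-\tau')^2=\sum_{\chi\ne1}\Big|\sum_{s\text{ light}}P(s|u)\chi(G\Pi s)\Big|^2 .$$
Each $\chi\circ G$ here is nontrivial, because $G$ is surjective. Lemma 5 and Minkowski's inequality therefore give
$$e\|\Xi\|_t\le\int_0^\infty\frac{\mathbb E[v\,\mathbf 1\{v\le\lambda+2\}]}{(1+\lambda)^2}\,d\lambda .$$
By Markov's inequality, $\Xi\le e\|\Xi\|_t$ with probability at least $1-e^{-t}$. On this event $D(\Pi)\le\mathbb E\Psi(v)$, where
$$\Psi(v)=\int_0^\infty\frac{\min\{v,\lambda+2\}}{(1+\lambda)^2}\,d\lambda=\begin{cases}v,&v\le2,\\2+\ln(v-1),&v\ge2.\end{cases}$$
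We have $\Psi(v)\le\ln(1+e^2v)$. This is immediate for $v\ge2$, and it follows on $[0,2]$ by concavity. Since $2e^3K=24e^3\nu t^2<\Gamma$, this proves (4).

For (5), take a union bound over $\mathcal I$ and the row spaces of $B$. Then use $\ln(1+x)\le\rho^{-1}\ln(1+x^\rho)$ and Jensen's inequality. Under (2), the right side of (5) is at most $(\Gamma q^{-m\gamma})^\rho/\rho$, which gives (6). ∎

## 4. Proof of Theorem 2

### Upper bounds

**Lemma 6.** Fix $\rho\in(0,1]$ and $\alpha>0$. There is a function $\delta(t)\to0$ with the following property. Consider any test in which $U$ is a function of $S$ and $H_{1+\rho}(S)\ge(1+\alpha)\ln t$. With probability at least $1-e^{-t}$, a uniformly random bijection $\Phi$ satisfies
$$D(\Phi)\le\mathbb E\ln(1+q^rP(S|U))+\delta(t).$$

*Proof.* Put $Z=G\Phi(S)$, so that $D=\mathbb E\ln(q^rP(Z|U))$. Distinct inputs collide under $G\Phi$ with probability at most $q^{-r}$. Jensen's inequality gives
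$$\mathbb E_\Phi D\le\mathbb E\ln(1+q^rP(S|U)).$$

Order the inputs $s_1,s_2,\dots$ so that their probabilities satisfy $p_1\ge p_2\ge\cdots$, and reveal $\Phi(s_1),\Phi(s_2),\dots$ in turn. Two choices at step $i$ can be coupled by exchanging the images of $s_i$ and some $s_j$ with $j>i$. The exchange alters at most four entries of the law of $(U,Z)$, each by at most $p_i$.

On $[0,1]$, changing $x$ by at most $p$ changes $x\ln x$ by at most $p\ln(e/p)$. Since $D=r\ln q+H(U)-H(U,Z)$, the $i$-th difference of the Doob martingale of $D$ is bounded in absolute value by $c_i=4p_i\ln(e/p_i)$.

Bound the first $t$ differences directly and apply Azuma's inequality to the others. With probability at least $1-e^{-t}$,
$$D-\mathbb E_\Phi D\le\sum_{i\le t}c_i+\Big(2t\sum_{i>t}c_i^2\Big)^{1/2}. \tag{9}$$

Rényi entropy is nonincreasing in its order, so we may assume $\rho\le1/2$. Put $\beta=\rho/(1+\rho)\le1/3$. From $ip_i^{1+\rho}\le\sum_jp_j^{1+\rho}\le t^{-(1+\alpha)\rho}$ we obtain
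$$c_i=O\big(t^{-(1+\alpha)\beta}\,i^{\beta-1}\ln(eti)\big).$$
Both terms on the right of (9) are therefore $O(t^{-\alpha\beta}\ln(et))$, with constants depending only on $\alpha$ and $\rho$. ∎

For each $\mu$, apply the lemma with $t_\mu=\lceil\ln(n2^nq^{\mu n}/\epsilon_p)\rceil=\Theta(\mu n)$. The total failure probability over all $\mathcal I$, $\mu$ and $B$ is at most $\epsilon_p$. Outside the failure event, every pair satisfying (2) and the entropy hypothesis of the lemma has
$$\mathsf L(\mathcal I,\mu)\le q^{-\rho\gamma m}/\rho+o(1), \tag{10}$$
uniformly as $n\to\infty$.

For (c), the entropy hypothesis holds with $\alpha=1/4$, because $\ln t_\mu\le2\ln n+O(1)$. The first term of (10) is at most $\epsilon_I/2$, which proves (c).

For (a), let $m\ge(1+2\alpha)(\log_qn)/(1+\gamma)$. Under (2),
$$H_{1+\rho}(S)\ge H_{1+\rho}(S|S_{\mathcal I})\ge(1+2\alpha)\Big(1+\frac{\mu-1}{1+\gamma}\Big)\ln n .$$
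Also $\ln t_\mu\le\ln n+(\mu-1)+O(1)$. For large $n$ the entropy hypothesis therefore holds for every $\mu$, and (10) tends to zero. Since $\alpha>0$ is arbitrary, the upper bound in (a) follows.

### The lower bound in (a)

Take $T=1$ and $k_1=1$. Put $A=q^{\lceil m(1+\gamma)\rceil}$ and suppose that $2A\le n-3$. For each $u\in\{0,1\}$, sample $A$ independent uniform points of $\mathbb F_q^N$ with first coordinate $u$.

Fix any precoder $\Phi$. For a sampled point $s$, the first column of $\Phi(s)$ lies in a given $j$-dimensional subspace with probability at most $q^{j+1-n}$. So the $2A$ first columns are linearly independent with probability at least $1-2q^{2A-n}\ge3/4$.

Now take any random precoder. By averaging, some fixed choice of the points makes these columns independent with probability at least $3/4$ over the precoder. These points are necessarily distinct. Let $S$ be uniform on them. Then (2) holds for $\mu=1$.

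Whenever the columns are independent, some row vector maps each of them to its label $u$. One tapped link then reveals $S_1$, so $\mathsf L(\{1\},1)=\ln2$. The random precoder is therefore not good.

Goodness thus requires $2A>n-3$, and hence $m(1+\gamma)\ge\log_qn-O(1)$.

### The lower bound in (b)

Again take $T=1$ and $k_1=1$. Suppose that $m\gamma\le\lfloor n^2/4\rfloor-8$, and put
$$\mu=\min\{m,\lfloor n/2\rfloor\},\qquad d=\lceil m(\mu+\gamma)\rceil+1 .$$
For large $n$ we have $\mu(n-\mu)\ge m\gamma+8$ and $3\le d<N$. Fix a linear precoder $L$. Let $S$ be uniform on a uniformly random $d$-dimensional subspace $V\subset\mathbb F_q^N$.

For an $n\times m$ matrix $R$ of rank $\mu$, Eve can compute $\operatorname{tr}(R^{\mathsf T}L(S))$ from $BL(S)$ for a suitable $B\in\mathbb F_q^{\mu\times n}$. The number of such matrices is
$$\binom n\mu_q\prod_{i<\mu}(q^m-q^i)\ge\tfrac14q^{\mu(n-\mu)+m\mu}.$$
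Let $\mathcal R$ be the corresponding set of distinct functionals $s\mapsto\operatorname{tr}(R^{\mathsf T}L(s))-s_1$, where $s_1$ is the first coordinate. Eve can learn $S_1$ if $\mathcal R$ meets $V^\perp$.

This is certain if $0\in\mathcal R$. Otherwise the elements of $\mathcal R$ span at least $|\mathcal R|/q$ distinct lines. Each line lies in $V^\perp$ with probability
$$p=\frac{q^{N-d}-1}{q^N-1}\in[q^{-d}/2,\;q^{-d}],$$
and two distinct lines both do so with probability at most $p^2$. By Chebyshev's inequality,
$$\Pr(\mathcal R\cap V^\perp=\emptyset)\le\frac q{p|\mathcal R|}\le8q^{m\gamma+3-\mu(n-\mu)}\le\frac14 .$$

The first coordinate vanishes on $V$ with probability $p\le1/8$. When it does not vanish, $S_1$ is uniform and $H_{1+\rho}(S|S_1)=(d-1)\ln q$, so (2) holds. Thus, with probability at least $5/8$ over $V$, condition (2) holds and $\mathsf L(\{1\},\mu)=\ln q$.

For any random linear precoder, averaging gives a fixed $V$ on which it fails with probability at least $5/8>\epsilon_p$. ∎

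## 5. Proof of Theorem 3

### Part (a)

By Han's inequality [CT], some set of $\mu$ rows of $\Phi(S)$ has entropy at least $\frac\mu nH(\Phi(S))=\frac\mu nH(S)$. Call these rows $Z$. Since $Z$ is a function of $S$, we have $H(Z|S_{\mathcal I})\le H(S|S_{\mathcal I})$. Subtracting proves (a).

### Part (c)

Choose a bijection $S\mapsto[S'\,|\,S'']$, where $S'$ has $\ell$ columns and $S''=0$ on the given set. Then $H(S'')\le h(\tau)+\tau N\ln q$. Transmit $[\Pi(S')\,|\,S'']$. With $U=S_{\mathcal I}$, Eve's information is at most
$$H(S'')+I(U,S'';B\Pi(S')).$$
Apply (4) with $t=\lceil\ln C\rceil$ and side information $(U,S'')$, and take a union bound. Here $P(S'|U,S'')=P(S|U)/P(S''|U)$. Since $\ln(1+x/p)\le\ln(1+x)+\ln(1/p)$ for $0<p\le1$, the extra conditioning costs at most $H(S''|U)\le H(S'')$. This proves (c).

### Part (b)

A universal compressor reveals information through its output length. We hide that length by adding a padding that is computed from the message itself. Throughout, $m$ is large.

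**Construction.** Let $J=(m+1)^{q^n}$. There are at most $J$ types (empirical distributions) $Q$. The class of sequences of type $Q$ has size between $e^{mH(Q)}/J$ and $e^{mH(Q)}$ [CT]. Put
$$\ell_0(Q)=\Big\lceil\frac{mH(Q)+\ln J}{n\ln q}\Big\rceil .$$
List all sequences in order of nondecreasing empirical entropy. Let $c(s)$ be the position of $s$, counted from zero, and let $Q_s$ be its type. Then $c(s)<q^{n\ell_0(Q_s)}$. So $c(s)$ can be written as an $n\times\ell$ matrix for every $\ell\ge\ell_0(Q_s)$.

Let $W$ be the power of $q$ with $m^{3/4}\le W<qm^{3/4}$. For $1\le\ell\le m$, take independent Feistel precoders $\Pi_\ell$ on $\mathbb F_q^{n\times\ell}$. Read the first $\log_qW$ symbols of $\Pi_m(s)$ as an integer $\Delta(s)\in\{0,\dots,W-1\}$.

Call a type *compressible* if $\ell_0(Q)\le m-W$. Let $\mathcal C$ be the set of sequences of compressible type, so $|\mathcal C|\le q^{n(m-W)}$. For $s\in\mathcal C$, put
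$$\ell(s)=\ell_0(Q_s)+\Delta(s)\le m-1,\qquad \Phi_m(s)=\big[\,\Pi_{\ell(s)}(c(s))\ \big|\ \mathbf 1\ \big|\ 0\,\big],$$
where $\mathbf 1$ is a single all-ones column. The last nonzero column determines $\ell(s)$, so this map is injective on $\mathcal C$.

For $s\notin\mathcal C$ with $\Pi_m(s)\notin\Phi_m(\mathcal C)$, put $\Phi_m(s)=\Pi_m(s)$. Complete $\Phi_m$ arbitrarily to a bijection.

**Fixing the permutations.** For every $U=S_{\mathcal I}$ and every $B$, we require (4) for the following tests.

1. The source is uniform on a compressible type class, and the output is $\Delta(S)$.
2. The source is $c(S)$, with $S$ uniform on such a class and conditioned on a value of $\Delta(S)$. The output is $Z'=B\Pi_\ell(c(S))$.
3. The source is uniform on $\mathbb F_q^N$, and the output is $B\Pi_m(S)$.

For tests of the second kind we first condition on $\Pi_m$, which is independent of $\Pi_\ell$ because $\ell<m$. The number of tests is polynomial in $m$. So for a suitable $t=O(\log m)$, some choice of the permutations passes all of them. Fix such a choice. It does not depend on $P$.

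**One type class.** If $S$ is uniform on the class of a compressible type $Q$, then
$$P(S|U)\le\pi_Q:=Je^{-mH_Q(Y|Y_{\mathcal I})}.$$
Consequently,
$$\mathbb E\,P(S|U,\Delta)\le\pi_Q\,\mathbb E[1/P(\Delta|U)]\le W\pi_Q .$$
Test 1 bounds $H(\Delta|U)$ from below. Averaging test 2 over $\Delta$ and using Jensen's inequality bounds $H(Z'|U,\Delta)$ from below. Together they give
$$H(\ell,Z'\mid U)\ge\ln W+\mu\,\mathbb E[\ell]\ln q-\varepsilon(Q), \tag{11}$$
where
$$\begin{aligned}\varepsilon(Q)&=\ln(1+\Gamma W\pi_Q)+\ln\big(1+\Gamma Wq^{\mu(\ell_0(Q)+W)}\pi_Q\big)\\&=\ln\big(1+e^{-mH_Q(Y|Y_{\mathcal I})+o(m)}\big)+\ln\big(1+e^{m\Lambda_Q+o(m)}\big).\end{aligned}$$
The $o(m)$ terms are uniform in $Q$.

**Non-uniform $P$.** By Hoeffding's inequality, the event $\|Q_S-P\|_\infty\le m^{-1/3}$ fails with probability $\tau\le2q^ne^{-2m^{1/3}}$. The leakage exceeds its value conditional on this event by at most $h(\tau)+\tau N\ln q=o(1)$. So we may condition on it. Given its type, $S$ is still uniform on the type class.

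Every remaining type has $H(Q)=H(P)+O(m^{-1/3}\ln m)$. Since $H(P)<n\ln q$, all these types are compressible for large $m$. Their values $\ell_0(Q)$ lie in an interval of length $O(m^{2/3}\ln m)=o(W)$. So $\ell$ takes at most $(1+o(1))W$ values, and
$$H(\ell,Z')\le\ln W+o(1)+\mu\,\mathbb E[\ell]\ln q .$$
Eve's observation is a function of $(\ell,Z')$. Averaging (11) over the type gives
$$I(U;B\Phi_m(S))\le H(\ell,Z')-H(\ell,Z'\mid U,Q_S)\le\mathbb E\,\varepsilon(Q_S)+o(1).$$
By continuity of entropy, the right side is $m\max\{\Lambda_P,0\}+o(m)$. If $\Lambda_P<0$, then also $H(Y|Y_{\mathcal I})>0$, and the right side tends to zero.

**Uniform $P$.** Here $\Phi_m(S)\ne\Pi_m(S)$ with probability at most $2|\mathcal C|q^{-N}\le2q^{-nW}$. Fano's inequality and test 3 give
$$I(U;B\Phi_m(S))\le I(U;B\Pi_m(S))+o(1)\le\ln(1+\Gamma e^{m\Lambda_P})+o(1).$$

In both cases, part (a) supplies the matching lower bound. ∎

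## 6. Proof of Theorem 4

Let $\theta$ be the entropy of one symbol. Then
$$0<\theta\le h(1/n)+\tfrac1n\ln q\le\tfrac1n\ln(eqn).$$
We have $\Lambda_P(\{1\},\mu)=(\mu-k)\theta$, so Theorem 3(b) gives the claim for $\mu<k$. Also
$$H(S_2)=km\theta\le0.2\,m\ln q. \tag{12}$$

Let $L$ be a linear precoder, and let $G_1,\dots,G_N\in\mathbb F_q^{n\times m}$ be the images of the standard basis vectors. We will find a row vector $b$ for which $bL(S)$ has large entropy.

**Generic rank.** Let $\xi=(\xi_1,\dots,\xi_n)$ be indeterminates. For $F\subseteq\{1,\dots,N\}$, let $R(F)$ be the rank of $\{\xi G_i:i\in F\}$ over $\mathbb F_q(\xi)$. The $G_i$ are linearly independent, and specializing $\xi$ cannot increase rank. Therefore
$$|F|\le\sum_{j=1}^n\operatorname{rank}\{\text{row }j\text{ of }G_i:i\in F\}\le nR(F).$$
Apply this to the set $\{i:R(F\cup\{i\})=R(F)\}$, which has rank $R(F)$. It follows that at least $n(m-R(F))$ indices increase the rank when added to $F$.

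Let $F$ contain each index independently with probability $p$, and put $g(p)=\mathbb ER(F)$. Then $g(0)=0$ and
$$g'(p)=\sum_i\mathbb E\big[R(F\cup\{i\})-R(F\setminus\{i\})\big]\ge n(m-g(p)).$$
Hence $g(1/n)\ge(1-1/e)m$.

**Specialization.** We use the multiplicity Schwartz–Zippel lemma [DKSS]: the multiplicities of a nonzero polynomial of degree $R$, summed over the points of $\mathbb F_q^n$, total at most $Rq^{n-1}$. Applying it to minors is a known device; see for example [MZ].

Choose a nonsingular square submatrix of order $R(F)$ in the matrix with rows $\xi G_i$, $i\in F$. Suppose it has corank $c$ at $\xi=b$. After constant row operations, $c$ of its rows vanish at $b$, so its determinant has multiplicity at least $c$ there. For uniform $b\in\mathbb F_q^n$, the lemma therefore gives
$$\mathbb E_b\operatorname{rank}\{bG_i:i\in F\}\ge(1-1/q)R(F).$$

**Conclusion.** Let $F$ be the set of positions of $S$ that were drawn uniformly. Given $F$, the vector $bL(S)$ is uniform on the span of $\{bG_i:i\in F\}$. So some $b$ satisfies
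$$H(bL(S))\ge H(bL(S)\mid F)\ge(1-1/q)(1-1/e)\,m\ln q\ge0.3\,m\ln q .$$
By (12),
$$I(S_1;bL(S))\ge H(bL(S))-H(S_2)\ge0.1\,m\ln q. \qquad∎$$
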